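\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\fr}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\proj}[1]{\mathbb{P}_{#1}}
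\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Optimal Error for List-Decodable Covariance Estimation\\ in Relative Frobenius Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unknown $\alpha$-fraction of a dataset in $\R^d$ is drawn from $\cN(\mu,\Sigma)$ and the rest is adversarial. The task is to return $O(1/\alpha)$ matrices, one of which approximates $\Sigma$ in relative Frobenius norm. The best error previously known in $\poly(d/\alpha)$ time was $\tilde O(\alpha^{-4})$. For every fixed even $t$, we give a polynomial-time spectral algorithm with error $\tilde O(\alpha^{-1/t})$ that uses $\tilde O(d^t/\alpha^3)$ samples. A Statistical Query lower bound shows that this error is optimal for this power of $d$, up to logarithmic factors. In quasi-polynomial time we reach error $\mathrm{polylog}(1/\alpha)$, still with $O(1/\alpha)$ hypotheses, and we show that error $\Omega(\log(1/\alpha))$ is unavoidable. The main tools are a multi-filter that branches on the unknown scale of the inliers and a list-size reduction based on the polynomial method.
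\end{abstract}

\section{Introduction}

Algorithmic robust statistics asks which high-dimensional estimation tasks remain tractable when an adversary controls part of the data \cite{DKKLMS16,LRV16,DK23}. If the inliers form only an $\alpha<1/2$ fraction, no single hypothesis can be accurate, and one asks for a short list instead \cite{BBV08,CSV17}. For the mean of an identity-covariance Gaussian, the achievable error is well understood. The statistical optimum is $\Theta(\sqrt{\log(1/\alpha)})$. Error $O(\alpha^{-c})$ is attainable in polynomial time for every constant $c>0$, and Statistical Query (SQ) lower bounds indicate that the degree of the polynomial must grow as $c\to0$ \cite{DKS18,KSS18}.

Much less is known for the covariance. Ivkov and Kothari \cite{IK22} obtained a guarantee in total variation distance in time $d^{\poly(1/\alpha)}$, and such a running time appears necessary for that guarantee \cite{DKS17,DKPPS21}. Diakonikolas, Kane, Lee, Pensia and Pittas \cite{DKLPP23} showed that fully polynomial time is possible for the relative Frobenius error
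\[
\err(H,\Sigma):=\|H^{-1/2}\Sigma H^{-1/2}-I\|_\fr ,
\]
which is the notion of closeness used for partial clustering of Gaussian mixtures \cite{BDJKKV22}. Their algorithm takes $\tilde O(d^2/\alpha^6)$ samples and returns $O(1/\alpha)$ matrices, one of which has error $O(\alpha^{-4}\log(1/\alpha))$. To our knowledge this bound has not been improved. In this paper we determine, up to logarithmic factors, both the error that is statistically possible and the error that is possible in polynomial time (the latter relative to SQ lower bounds).

\subsection{Our Results}

We work in the corruption model of \cite{DKLPP23}, with a wider range for $\eps$.

\begin{definition}[Corruption model]\label{def:model}
Let $\alpha\in(0,1/2)$ and $\eps\in[0,1/2]$. A set $S$ of $n$ \emph{inliers}, where $\alpha m\le n\le m$, is drawn i.i.d.\ from $D$. An adversary inspects $S$, replaces at most $\eps n$ of its points, and adds $m-n$ further points. The resulting multiset $T$ is an \emph{$(\alpha,\eps)$-corrupted set} of $m$ samples from $D$. The algorithm receives $T$ and $\alpha$.
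\end{definition}

Throughout, $D=\cN(\mu,\Sigma)$, with $\mu$ and $\Sigma\succ0$ unknown and otherwise arbitrary.

\begin{theorem}[Polynomial time]\label{thm:main}
For every even $t\ge2$ there are a constant $C_t$ and a deterministic algorithm with the following guarantee. Given an $(\alpha,\eps)$-corrupted set of
$m\ge C_t\,d^t\alpha^{-3}\log(d/(\alpha\delta))$
samples from $D$, it runs in time $m^{O(t)}$ and returns at most $20/\alpha$ positive definite matrices. With probability at least $1-\delta$, one of them satisfies
\[
\err(H,\Sigma)\le C_t\,\alpha^{-1/t}\log^{O(t)}(1/\alpha).
\]
\end{theorem}

Already $t=2$ lowers the error of \cite{DKLPP23} from $\tilde O(\alpha^{-4})$ to $\tilde O(\alpha^{-1/2})$, with fewer samples. Larger $t$ gives error $O(\alpha^{-c})$ in time $\poly(d/\alpha)$ for every constant $c>0$. With more time, the polynomial dependence on $1/\alpha$ disappears.

\begin{theorem}[Polylogarithmic error]\label{thm:polylog}
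Let $\ell=\log_2(8/\alpha)$. There are an absolute constant $C$ and a randomized algorithm that, given an $(\alpha,\eps)$-corrupted set of $m\ge(2d)^{\ell^C}$ samples from $D$, runs in time $m^{O(\ell)}$ and returns $O(1/\alpha)$ positive definite matrices. With probability at least $0.99$, one of them satisfies $\err(H,\Sigma)\le \ell^{C}$.
\end{theorem}

Both theorems are nearly tight, even against much longer lists. In the SQ version of the problem, the data distribution is $\alpha G+(1-\alpha)E$, where $G$ is within total variation distance $\eps$ of $D$ and $E$ is arbitrary. The algorithm may ask for the mean of any function $\R^d\to[-1,1]$, and receives it up to an additive tolerance $\tau$. Simulating such a query takes about $1/\tau^2$ samples.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\eps\in(0,1/2]$.
\begin{enumerate}[label=(\alph*)]
\item There is $c>0$ such that the following holds when $\alpha<c$, $d\ge \log^2(1/\alpha)/c$ and $m\ge1/(c\alpha)$. For every algorithm returning at most $e^{cd}$ matrices there is an instance on which, with probability at least $0.9$, all of them have error above $c\log(1/\alpha)$.
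\item For every integer $t\ge1$ and $\zeta\in(0,1)$ there is $c>0$ such that the following holds when $\alpha<c$ and $d$ is large in terms of the other parameters. For every SQ algorithm that makes at most $2^{d^c}$ queries of tolerance $d^{-(t+1-\zeta)/2}$ and returns at most $2^{d^c}$ matrices there is an instance on which, with probability at least $0.9$, all of them have error above $c\alpha^{-1/t}$.
\end{enumerate}
\end{theorem}

Thus $\tilde O(d^t)$ samples give error $\tilde O(\alpha^{-1/t})$, while in the SQ model even $f(\alpha)d^{t+1-\zeta}$ samples, for any function $f$, do not give error $o(\alpha^{-1/t})$. We do not determine the exact powers of $\log(1/\alpha)$. In particular, it remains open whether $O(1/\alpha)$ hypotheses suffice for error $O(\log(1/\alpha))$.

The algorithm of \cite{DKLPP23} also returns disjoint subsets of the data. One of them contains all but a $0.01\alpha$-fraction of the surviving inliers, and its second moment is the estimate. We return only matrices, and an example indicates why. If $\cN(0,I+\alpha^{-1}e_1e_1^\top)$ has weight $\alpha$ and $\cN(0,I)$ has weight $1-\alpha$, the two components overlap too much to be separated so accurately. The second moment of their union has error of order $1/\alpha$ for the first component.

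\subsection{Overview of Techniques}

Suppose that a weighted subset of relative size $\beta$ contains a constant fraction of the inliers, and normalize its second moment to $I$. If the $t$-th moments of $x^\top Ax-\mathrm{tr}A$ on this subset are $O(1)$ for all $\|A\|_\fr=1$, then $I$ has error $O((\beta/\alpha)^{1/t})$. Otherwise some polynomial has unexpectedly large variance, and one would like to filter with it. The obstacle is that the variance of that polynomial on the \emph{inliers} depends on $\Sigma$. The analysis in \cite{DKLPP23} uses the a priori bound $\Sigma\preceq O(1/\alpha)I$, which loses powers of $\alpha$.

We branch on the unknown scale instead. For a nonnegative polynomial $q$ and a threshold $u$, either almost all inliers have $q\le Ku$ or most have $q>u$, where $K=\mathrm{polylog}(1/\alpha)$. We recurse on both of these overlapping sets whenever a potential function allows it. If no threshold is allowed, then $q$ has a light tail on the data, and this bounds its scale on the inliers. The relevant polynomials $q$ arise by contracting a tensor with data points.

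Overlapping sets make the list too long. This is affordable because small sets, which are numerous, give estimates far more accurate than required. The relative Frobenius error charges only $\sqrt r$ for overestimating $\Sigma$ in $r$ directions, so we can spend the surplus accuracy to merge many hypotheses into one. The potential is designed to allow generous branching at the few large sets, where there is no surplus.

Merging is too costly for Theorem~\ref{thm:polylog}. There we select a hypothesis from a \emph{single} inlier, so that $O(1/\alpha)$ random data points give the list. After a normalization, the directions in which $\Sigma$ is large lie near one of many low-dimensional subspaces. We interpolate a low-degree polynomial $f$ that vanishes on random projections of all these subspaces. Because $f$ vanishes there, $\nabla f/f$ is often large near the data point. Because $f$ has few zeros on any line, $\nabla f/f$ is almost orthogonal to the large directions of $\Sigma$. Together these facts confine those directions to a computable subspace of polylogarithmic dimension.

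\subsection{Related Work}

The closest work is \cite{DKLPP23}, and we keep its outline of normalizing and then certifying, filtering or dividing. Multi-filters were introduced in \cite{DKS18}. That paper is also our source for reducing the degree of a test by substituting data points, and for shortening a list with a maximal family of disjoint witness sets. Overlapping splits controlled by a superlinear potential appear in \cite{DKS18,DKK20,DKKLT22}. These works concern mean estimation with a known bound on the covariance. Anti-concentration is central to list-decodable regression, subspace recovery and covariance estimation via sum-of-squares \cite{KKK19,RY20,BK21,IK22}. The guarantee of \cite{IK22} includes a two-sided spectral approximation, which ours does not. A different trade-off, between list size and accuracy for the mean, is studied in \cite{CCKL25}.

Section~\ref{sec:polylog} adapts the interpolation argument behind results on the Kakeya and joints problems \cite{Dvi09,GK10,Gut10}, and uses the random graph decomposition of \cite{MPX13}. The SQ lower bound is an application of the moment-matching method of \cite{DKS17,DKS18}.

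\subsection{Organization}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:call} analyzes one recursive call, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Sections~\ref{sec:polylog} and~\ref{sec:lower} prove Theorems~\ref{thm:polylog} and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We set $\ell=\log_2(8/\alpha)\ge4$ and $Q=\Sigma+\mu\mu^\top$. For a function $p$, let $\|p\|_D=(\E_D[p^2])^{1/2}$. We write $\pr_S$ for probability under the uniform distribution on $S$, and $\proj W$ for the orthogonal projection onto a subspace $W$. Tensors carry the Frobenius norm. The letters $c,C$ denote positive absolute constants unless stated otherwise. Running times count operations on real numbers, and we treat eigendecompositions as exact polynomial-time steps.

It suffices to approximate $Q$. Indeed, $H^{-1/2}\mu\mu^\top H^{-1/2}$ has rank one and norm at most $1+\err(H,Q)$, so
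\begin{equation}\label{eq:QtoSigma}
\err(H,\Sigma)\le 2\,\err(H,Q)+1 .
\end{equation}

\subsection{Miscellaneous Facts}

\begin{fact}[\cite{Jan97,CW01}]\label{fact:poly}
Let $p\neq0$ be a polynomial of degree $j$ and let $D$ be any nondegenerate Gaussian. Then $(\E_D|p|^s)^{1/s}\le(s-1)^{j/2}\|p\|_D$ for $s\ge2$. If $j\le4$, then for all $\theta\in(0,1)$,
\[
\pr_D\big[|p|>C\log^2(2/\theta)\|p\|_D\big]\le\theta
\qquad\text{and}\qquad
\pr_D\big[|p|\le\theta\|p\|_D\big]\le C\theta^{1/4}.
\]
\end{fact}

For symmetric $A$, the standard variance formula gives
\begin{equation}\label{eq:var}
\Var_D[x^\top Ax]=2\|Q^{1/2}AQ^{1/2}\|_\fr^2-2(\mu^\top A\mu)^2\le2\|Q^{1/2}AQ^{1/2}\|_\fr^2 .
\end{equation}
We also use, without further comment, that $0\prec B\preceq aB'$ implies both $\|B^{1/2}AB^{1/2}\|_\fr\le a\|B'^{1/2}AB'^{1/2}\|_\fr$ and $\|B'^{-1/2}AB'^{-1/2}\|_\fr\le a\|B^{-1/2}AB^{-1/2}\|_\fr$.

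\subsection{Deterministic Conditions}

\begin{definition}[Stable set]
A set $S$ of $n$ points is \emph{$(t,\eta)$-stable} with respect to $D$ if:
\begin{enumerate}[label=(L.\arabic*)]
\item For every polynomial $p$ of degree at most $t$ and every $E\subseteq\R$ that is an interval or the complement of one, $\pr_S[p\in E]\le2\pr_D[p\in E]+\eta$.
\item There is $S_0\subseteq S$ with $|S_0|\ge0.99n$ such that $\sum_{x\in S_0}p(x)^2\le2n\|p\|_D^2$ for every polynomial $p$ of degree at most $t$.
\end{enumerate}
\end{definition}

Both conditions are invariant under invertible linear changes of coordinates.

\begin{lemma}\label{lem:stable}
Let $N=\binom{d+t}{t}$ and $\eta,\delta\in(0,1/2)$. A set of $n\ge CN\log(N/(\eta\delta))/\eta$ i.i.d.\ samples from $D$ is $(t,\eta)$-stable with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
The events in (L.1) form a class of VC dimension $O(N)$. By the relative deviation inequality \cite[Theorem 5.1]{BBL05}, with probability $1-\delta/2$ they all satisfy $\pr_S\le\pr_D+\sqrt{\eta\,\pr_S}$. This implies (L.1).

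For (L.2), let $\Phi(x)\in\R^N$ list an $L^2(D)$-orthonormal basis of the polynomials of degree at most $t$. Put $S_0=\{x\in S:\|\Phi(x)\|^2\le200N\}$. Markov's inequality and the Chernoff bound give $|S_0|\ge0.99n$ with probability $1-\delta/4$. The matrix Chernoff bound \cite{Tro12} gives $\sum_{S_0}\Phi\Phi^\top\preceq2nI$ except with probability $N(e/4)^{n/(200N)}\le\delta/4$.
\end{proof}

\section{Analysis of a Single Recursive Call}\label{sec:call}

In Sections~\ref{sec:call} and~\ref{sec:main}, $t$ is even and $S$ is $(t,\eta)$-stable with $\eta\le\alpha^2/10^6$.

A call receives weights $w:T\to[0,1]$. We write $w(X)=\sum_{x\in X\cap T}w(x)$ and call $\beta=w(T)/m$ the \emph{mass} of $w$. The symbols $\pr_w,\E_w$ refer to the normalized weights. We call $w$ \emph{good} if $w(S_0)\ge n/4$. Put $b=\alpha m/100$, so that $n/5\ge20b$.

\begin{lemma}\label{lem:witness}
There is an absolute constant $c_0\in(0,1)$ such that, if $w$ is good and $\deg p\le\min(t,4)$, then $w(\{|p|\ge c_0\|p\|_D\})\ge n/5$. In particular, $\E_w[xx^\top]$ is invertible.
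\end{lemma}

\begin{proof}
For small $c_0$, Fact~\ref{fact:poly} and (L.1) show that at most $n/20$ points of $S$ have $|p|<c_0\|p\|_D$. For the last claim, take $p$ linear.
\end{proof}

\paragraph{Parameters.} The algorithm has a parameter $\gamma>0$. Define the increasing functions
\[
\omega(\beta)=\beta^{\gamma}\max\{\beta^{\sqrt\ell},2^{-\gamma\ell}\},\qquad
\phi(\beta)=\beta\,\omega(\beta),\qquad
F_\beta(\pi)=\pi\,\omega(\beta\pi)/\omega(\beta).
\]
The potential of a call is $\phi(\beta)$. Let $J=J(\beta)\ge1$ be the least number of iterations of $F_\beta$ that takes $1/2$ to a value at most $\alpha/100$. For a large absolute constant $C_1$, set
\[
K=C_1\ell^6,\quad \kappa=2K^J,\quad \sigma=2\kappa/c_0,\quad
V_1=100\ell\,(JK\sigma/c_0)^2,\quad V_2=100\ell\,(C_1t\kappa V_1)^{2t}.
\]

\paragraph{Tensors.} Let $\xi(x)=xx^\top-I$. Define the Hermite tensors by $\sum_j\ip{u^{\otimes j}}{h_j(x)}/j!=e^{\ip ux-\|u\|^2/2}$. A polynomial of degree at most $t$ can be written as $p=\sum_{j\le t}\ip{P_j}{h_j}$ with symmetric tensors $P_j$, and then $\E_{\cN(0,I)}[p^2]=\sum_jj!\,\|P_j\|^2$.

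Given a symmetric tensor $P$ of order $j$ and an integer $0\le c\le j/2$, group its indices into $j-c$ slots. The first $c$ slots have two indices each and accept $\xi(x)$. The others have one index each and accept $x$. Let $G_i(x_1,\dots,x_i)$ be the squared norm of the tensor obtained by contracting the first $i$ slots with these inputs. Thus $G_0=\|P\|^2$.

\paragraph{Subroutines.}
\begin{itemize}
\item $\textsc{Divide}(y)$ takes a function $y$ with $\pr_w[y>0]\le1/2$. If $w(\{y>J\})<b$, it \emph{passes} and the call continues. Otherwise the call ends by recursing on the two weight functions $w',w''$ of Lemma~\ref{lem:divide} and returning both outputs.
\item $\textsc{Test}(P,c)$ considers $q=G_i(x_1,\dots,x_{i-1},\cdot)$ for every $1\le i\le j-c$ and all $x_1,\dots,x_{i-1}\in T$. If $\E_w[q]>0$, it runs $\textsc{Divide}\big(\log_K(q/(2\E_w[q]))\big)$. This input is valid by Markov's inequality.
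\item $\textsc{Filter}(p)$ ends the call by recursing on $w\cdot(1-p^2/M)$, where $M$ is the maximum of $p^2$ on the support of $w$.
\end{itemize}

\begin{algorithm}[$\textsc{Decode}(w)$]\label{alg:decode}\leavevmode
\begin{enumerate}
\item Let $H=\E_w[xx^\top]$. If $\beta<\alpha/4$ or $H$ is singular, return nothing. Otherwise change coordinates, for this call only, so that $H=I$.
\item Find a symmetric $A$ with $\|A\|_\fr=1$ maximizing $\E_w[\ip A\xi^2]$. If the maximum exceeds $V_1$:
\begin{enumerate}
\item Run $\textsc{Test}(A,0)$.
\item Let $p=\ip A\xi-a$, where $a$ is a $w$-median of $\ip A\xi$. Run $\textsc{Divide}(p/(K\sigma))$ and $\textsc{Divide}(-p/(K\sigma))$.
\item Run $\textsc{Filter}(p)$.
\end{enumerate}
\item If $t\ge4$, find $p=\sum_{j\le t}\ip{P_j}{h_j}$ with $\E_{\cN(0,I)}[p^2]=1$ maximizing $\E_w[p^2]$. If the maximum exceeds $V_2$, run $\textsc{Test}(P_j,c)$ for all $j\le t$ and $c\le j/2$, and then run $\textsc{Filter}(p)$.
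\item Return $(H,\beta)$, with $H$ in the original coordinates.
\end{enumerate}
\end{algorithm}

Both maximizations are eigenvector computations. In the rest of this section, $D$ and $Q$ are expressed in the coordinates of Step 1.

\subsection{Certificate Lemma: Bounded Moments Imply Closeness}

\begin{lemma}\label{lem:cert}
If $w$ is good and Step 4 is reached, then $\err(H,Q)\le t^3\ell^{C_2J(\beta)}(\beta/\alpha)^{1/t}$ for an absolute constant $C_2$.
\end{lemma}

\begin{proof}
Assume $Q\ne I$. Let $A=(Q-I)/\|Q-I\|_\fr$ and $y=\ip A\xi$. Then $\|y\|_D\ge\E_D[y]=\err(H,Q)$, so Lemma~\ref{lem:witness} gives
\[
(\alpha m/5)\,(c_0\,\err(H,Q))^t\le\beta m\,\E_w[y^t].
\]
If $t=2$, then $\E_w[y^2]\le V_1$. If $t\ge4$, the polynomial $y^{t/2}$ has degree $t$. Step 3 and Fact~\ref{fact:poly} then give $\E_w[y^t]\le V_2\,\E_{\cN(0,I)}[y^t]\le V_2(\sqrt2\,t)^t$. Finally, $V_1=\ell^{O(J)}$ and $V_2^{1/t}\le t^2\ell^{O(J)}$.
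\end{proof}

\subsection{Tests: Bounding the Scale of the Inliers}

\begin{lemma}\label{lem:chain}
Suppose that $w$ is good and that the algorithm runs $\textsc{Test}(P,c)$ without ending the call. Let $V=1$ if $c=0$ and $V=V_1$ otherwise. Then, for independent $x_1,\dots,x_{j-c}\sim D$,
\[
\E[G_{j-c}]\le(\kappa V/c_0)^{j-c}\|P\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $x_1,\dots,x_{i-1}\in T$ and let $q=G_i(x_1,\dots,x_{i-1},\cdot)$. For a one-index slot, $\E_w[q]=G_{i-1}$ because $H=I$. Two-index slots occur only in Step 3, where $\E_w[\ip B\xi^2]\le V_1\|B\|_\fr^2$ for every $B$. For these slots $\E_w[q]\le V_1G_{i-1}$. Since the test passes, $q\le\kappa VG_{i-1}$ outside a set of weight less than $b$.

Let $g_i(x_1,\dots,x_i)$ be the expectation of $G_{j-c}$ when the remaining arguments are drawn from $D$. As a function of $x_i$, it is a nonnegative polynomial of degree at most $\min(t,4)$ with mean $g_{i-1}$ under $D$. By Lemma~\ref{lem:witness}, $g_i\ge c_0g_{i-1}$ on a set of weight at least $n/5>b$.

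We can therefore choose $x_1,x_2,\dots\in T$ in turn so that both $G_i\le\kappa VG_{i-1}$ and $g_i\ge c_0g_{i-1}$. At the end,
\[
c_0^{j-c}g_0\le g_{j-c}=G_{j-c}\le(\kappa V)^{j-c}G_0 .\qedhere
\]
\end{proof}

For $P=A$ and $c=0$ we have $\E[G_2]=\|Q^{1/2}AQ^{1/2}\|_\fr^2$. Hence, by \eqref{eq:var}, if $w$ is good and Step 2(b) is reached, then
\begin{equation}\label{eq:sigma}
\Var_D[\ip A\xi]\le\sigma^2 .
\end{equation}

\subsection{Divider: Overlapping Splits}

\begin{lemma}\label{lem:divide}
Suppose that $\pr_w[y>0]\le1/2$ and $w(\{y>J\})\ge b$. Then for some integer $0\le i<J$, the weights $w'=w\cdot\mathbf 1[y\le i+1]$ and $w''=w\cdot\mathbf 1[y>i]$ have masses satisfying
\[
\phi(\beta')+\phi(\beta'')\le\phi(\beta),\qquad \beta'\le\beta-\alpha/100,\qquad \beta''\le\beta/2 .
\]
\end{lemma}

\begin{proof}
Let $\pi_i=\pr_w[y>i]$. If $\pi_{i+1}<F_\beta(\pi_i)$ for all $i<J$, then $\pi_J<\alpha/100$ by the definition of $J$. This contradicts $\pi_J\ge b/m$. So $\pi_{i+1}\ge F_\beta(\pi_i)$ for some $i<J$, and for this $i$,
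\[
\phi(\beta')+\phi(\beta'')\le\beta(1-\pi_{i+1})\,\omega(\beta)+\beta\pi_i\,\omega(\beta\pi_i)\le\phi(\beta).
\]
The other two bounds follow from $\pi_J\le\pi_{i+1}\le\pi_i\le1/2$.
\end{proof}

\begin{lemma}\label{lem:loss}
If $w$ is good and the call ends with a split, then $w'(S_0)\ge w(S_0)-\alpha n/2000$ or $w''(S_0)\ge w(S_0)-n/(20\ell)$.
\end{lemma}

\begin{proof}
We show that $\pr_D[y>i+1]\le\alpha/10^4$ or $\pr_D[y\le i]\le1/(80\ell)$. The lemma then follows from (L.1).

Suppose that the split comes from $\textsc{Test}$. The two events are $\{q>Ku\}$ and $\{q\le u\}$ for some $u>0$, and $\deg q\le\min(t,4)$. Let $c$ be a small constant. If $u\le c\ell^{-4}\|q\|_D$, the second bound holds by Fact~\ref{fact:poly}. Otherwise $Ku\ge cC_1\ell^2\|q\|_D$, and the first bound holds by the same fact.

Suppose that the split comes from Step 2(b). By \eqref{eq:sigma} and Fact~\ref{fact:poly}, with probability at least $1-\alpha/10^4$ the value of $p$ lies in a fixed interval of length $O(\ell^2\sigma)<K\sigma$. The corresponding interval for $y$ has length less than $1$, so it lies in $(-\infty,i+1]$ or in $(i,\infty)$. Since $\alpha/10^4\le1/(80\ell)$, one of the two bounds holds.
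\end{proof}

\subsection{Filtering: Removing Outliers}

\begin{lemma}\label{lem:filter}
Suppose that $w$ is good and the call ends with $\textsc{Filter}(p)$, producing weights $w'$ of mass $\beta'$. Then
\[
w(S_0)-w'(S_0)\le\frac n{50\ell}\Big(1-\frac{\beta'}{\beta}\Big).
\]
\end{lemma}

\begin{proof}
We have $1-\beta'/\beta=\E_w[p^2]/M$, and (L.2) gives $w(S_0)-w'(S_0)\le2n\|p\|_D^2/M$. It therefore suffices to prove that $\E_w[p^2]\ge100\ell\|p\|_D^2$.

\emph{Step 2.} Both calls to $\textsc{Divide}$ passed, so $|p|\le JK\sigma$ outside a set of weight less than $2b$. Lemma~\ref{lem:witness} gives $\|p\|_D\le JK\sigma/c_0$. On the other hand, $\E_w[\xi]=0$ implies $\E_w[p^2]\ge\E_w[\ip A\xi^2]>V_1$. The claim follows from the definition of $V_1$.

\emph{Step 3.} Write $x=\mu+\Sigma^{1/2}z$ with $z\sim\cN(0,I)$, and let $\Delta=Q-I=\E_D[\xi]$. Then
\[
e^{\ip ux-\|u\|^2/2}=e^{\ip{\Sigma^{1/2}u}z-\|\Sigma^{1/2}u\|^2/2}\cdot e^{\ip u\mu}\cdot e^{-\ip u\mu^2/2}\cdot e^{u^\top\Delta u/2}.
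\]
Comparing terms of degree $j$ in $u$ gives
\[
\ip{P_j}{h_j(x)}=j!\sum_{a+r+2s+2c=j}\frac{(-1)^s}{a!\,r!\,s!\,c!\,2^{s+c}}
\Big\langle P_j,\ \Delta^{\otimes c}\otimes\mu^{\otimes(r+2s)}\otimes(\Sigma^{1/2})^{\otimes a}h_a(z)\Big\rangle .
\]
Let $P'$ be $P_j$ contracted with $\Delta^{\otimes c}$. Since $\Sigma\preceq Q$ and $\mu\mu^\top\preceq Q$, the inner product in the summand has second moment at most
\[
a!\,\ip{P'}{Q^{\otimes(j-2c)}P'}=a!\,\E\big[\ip{P'}{x_{c+1}\otimes\dots\otimes x_{j-c}}^2\big]\le a!\,\E[G_{j-c}].
\]
The last step is Jensen's inequality, applied to $\Delta=\E_D[\xi]$ in each of the first $c$ slots. Now use Lemma~\ref{lem:chain}, the bound $\|P_j\|\le1$, and the convergence of $\sum1/(\sqrt{a!}\,r!\,s!\,c!)$ to get
\[
\|p\|_D\le\sum_{j\le t}C\,j!\,(\kappa V_1/c_0)^{j/2}\le(C_1t\kappa V_1)^t .
\]
Since $\E_w[p^2]>V_2$, the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

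\subsection{The Recursion Tree}

\begin{proposition}\label{prop:tree}
Run $\textsc{Decode}$ on $w\equiv1$. It makes $O(m/\phi(\alpha/4))$ calls. For every $\beta_0\in(0,1]$, it returns at most $\beta_0^{-1-\gamma}2^{\gamma\ell}$ pairs $(H,\beta)$ with $\beta\ge\beta_0$. Some returned pair satisfies
\[
\err(H,Q)\le t^3\ell^{C_2J(\beta)}(\beta/\alpha)^{1/t}.
\]
\end{proposition}

\begin{proof}
Each child has smaller support than its parent, so the depth is at most $m$. The potentials of the children of a call sum to at most the potential of that call. Hence the total potential is at most $\phi(1)=1$ on each level of the tree, and also on the set of leaves. This gives the first two claims.

For the last claim, walk down from the root, where $w(S_0)\ge0.49n$. At a split, move to the child promised by Lemma~\ref{lem:loss}. Suppose that all calls visited so far are good, so that their masses are at least $\alpha/4$. Including the next step, the losses in $w(S_0)$ are as follows.
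\begin{itemize}
\item There are at most $100/\alpha$ moves to a child $w'$ of a split. They lose at most $n/20$ in total.
\item There are at most $\log_2(4/\alpha)+1=\ell$ moves to a child $w''$. They lose at most $n/20$ in total.
\item The quantities $1-\beta'/\beta$ of the filtering steps sum to at most $1+\ln(4/\alpha)\le\ell$. By Lemma~\ref{lem:filter}, these steps lose at most $n/50$ in total.
\end{itemize}
So the next call has $w(S_0)\ge0.37n$ and is good. A good call is not discarded in Step 1. The walk therefore ends at a good call that reaches Step 4, and Lemma~\ref{lem:cert} applies.
\end{proof}

\begin{lemma}\label{lem:J}
For all $\beta$, we have $J(\beta)\le J_{\max}:=\lceil\log(2\ell)/\log(1+\gamma)\rceil$. If $\gamma\le1$ and $\beta\ge2^{-\gamma\sqrt\ell/2}$, then $J(\beta)\le2+4/\gamma$.
\end{lemma}

\begin{proof}
Write $\beta=2^{-s}$, and write the iterates of $F_\beta$ as $2^{-u_i}$. Then $u_0=1$ and
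\[
u_{i+1}=u_i+\Psi(s+u_i)-\Psi(s),\qquad\text{where }\Psi(s)=\gamma s+\min\{s\sqrt\ell,\gamma\ell\}.
\]
It suffices to reach $u_i\ge2\ell\ge\log_2(100/\alpha)$. We always have $u_{i+1}\ge(1+\gamma)u_i$, which gives the first claim. If $s\le\gamma\sqrt\ell/2$, then $u_{i+1}-u_i\ge\min\{u_i\sqrt\ell,\gamma\ell/2\}$. In that case $u_1\ge\min\{\sqrt\ell,\gamma\ell/2\}$, and every later step adds at least $\gamma\ell/2$.
\end{proof}

\subsection{Clustering and Merging Hypotheses}

For $B,B'\succ0$, let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $B^{-1}B'$, and define
\[
\sep(B,B')=\big\|(B+B')^{-1/2}(B-B')(B+B')^{-1/2}\big\|_\fr=\Big(\sum_i\Big(\frac{\lambda_i-1}{\lambda_i+1}\Big)^2\Big)^{1/2}.
\]
Directly from this formula, $\sep(B,B')\le R$ implies
\begin{equation}\label{eq:sep}
\#\{i:\lambda_i\notin[1/2,2]\}\le9R^2,\qquad
\sum_{\lambda_i\le2}(\lambda_i-1)^2\le9R^2,\qquad
\sum_{\lambda_i\in[1/2,2]}\ln^2\lambda_i\le9R^2 .
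\end{equation}

Given $H_1,\dots,H_L\succ0$ and $\rho\ge1$, let
\[
A_{ij}=\frac{(H_i+H_j)^{-1}(H_i-H_j)(H_i+H_j)^{-1}}{\sep(H_i,H_j)},
\]
with $A_{ij}=0$ if $H_i=H_j$. Let $R_0=C\rho\log^2(2L)$ for a large constant $C$. Call a point $x$ \emph{consistent} with $j$ if $|x^\top A_{ij}x-\ip{A_{ij}}{H_j}|\le R_0$ for all $i$.

\begin{lemma}\label{lem:consistent}
If some point is consistent with both $i$ and $j$, then $\sep(H_i,H_j)\le2R_0$. If $\err(H_j,Q)\le\rho$ and $\eta\le10^{-3}/L$, then at least $0.99n$ points of $S$ are consistent with $j$.
\end{lemma}

\begin{proof}
The first claim follows from $A_{ji}=-A_{ij}$ and $\ip{A_{ij}}{H_i-H_j}=\sep(H_i,H_j)$.

For the second, note that $\|H_j^{1/2}A_{ij}H_j^{1/2}\|_\fr\le1$ and $Q\preceq(1+\rho)H_j$. Hence $p=x^\top A_{ij}x-\ip{A_{ij}}{H_j}$ has $|\E_D[p]|\le\rho$, and \eqref{eq:var} gives $\|p\|_D\le3\rho$. By Fact~\ref{fact:poly} and (L.1), $\pr_S[|p|>R_0]\le0.01/L$. Now take a union bound over $i$.
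\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Given $B,H_1,\dots,H_g\succ0$ with $\sep(B,H_j)\le R$ for all $j$, one can compute $H\succ0$ in polynomial time such that, for every $j$ and every $Q$,
\[
\err(H,Q)\le2\,\err(H_j,Q)+3R(1+\sqrt g).
\]
\end{lemma}

\begin{proof}
Choose coordinates with $B=I$. Write $H_j=I+E_j+U_j$, where $U_j\succeq0$ is the part of $H_j-I$ on the eigenspaces of $H_j$ with eigenvalue above $2$. By \eqref{eq:sep}, $\|E_j\|_\fr\le3R$ and $U_j$ has rank at most $9R^2$.

Put $H=I+\sum_iU_i$, so that $H\succeq I$ and $H_j\preceq2H$. We have
\[
Q-H=(Q-H_j)+E_j-\sum_{i\ne j}U_i .
\]
Multiply by $H^{-1/2}$ on both sides. The first term then has Frobenius norm at most $2\,\err(H_j,Q)$, and the second at most $3R$. The third has operator norm at most $1$ and rank at most $9gR^2$.
\end{proof}

\subsection{Completing the Proof}

By Lemma~\ref{lem:stable}, $S$ is $(t,\alpha^2/10^6)$-stable with probability at least $1-\delta$. Run $\textsc{Decode}$ with $\gamma=1/(4t)$, so that $J_{\max}=O(t\log\ell)$. Call a returned pair \emph{heavy} if $\beta\ge2^{-\ell/2}$, and \emph{light} otherwise. Let $(H_*,\beta_*)$ be the accurate pair of Proposition~\ref{prop:tree}.

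\paragraph{Heavy pairs.} There are at most $2^{\ell(1+3\gamma)/2}\le8/\alpha$ of these, and we output all of their matrices. Suppose that the accurate pair is heavy. If $\beta_*\ge2^{-\gamma\sqrt\ell/2}$, Lemma~\ref{lem:J} gives
\[
\err(H_*,Q)\le t^3\ell^{O(t)}\alpha^{-1/t}.
\]
Otherwise
\[
\err(H_*,Q)\le t^3\ell^{O(t\log\ell)}\,2^{-\sqrt\ell/(8t^2)}\,\alpha^{-1/t}=O_t(\alpha^{-1/t}).
\]

\paragraph{Light pairs.} Every returned pair has $\beta\ge\alpha/4>2^{-\ell}$. So the number $L$ of light pairs is at most $2^{(1+2\gamma)\ell}$, and $\eta\le10^{-3}/L$. If the accurate pair is light, then
\[
\err(H_*,Q)\le\rho:=t^3\ell^{C_2J_{\max}}2^{\ell/(2t)}.
\]
Define consistency for the light matrices using this $\rho$. Discard each matrix that is consistent with fewer than $\alpha m/4$ points of $T$. By Lemma~\ref{lem:consistent}, $H_*$ is kept if it is light.

Among the remaining matrices, choose a maximal family of \emph{centers} whose sets of consistent points in $T$ are pairwise disjoint. There are at most $4/\alpha$ centers. By maximality and Lemma~\ref{lem:consistent}, each remaining matrix can be assigned to a center at separation at most $2R_0$.

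Divide the matrices assigned to each center into as few groups as possible of size at most $g=\lceil2^{2\gamma\ell}\rceil$. Output the matrix of Lemma~\ref{lem:merge} for each group. There are at most $4/\alpha+L/g\le12/\alpha$ groups. If $H_*$ is light, its group gives a matrix $H$ with
\[
\err(H,Q)=O(\sqrt g\,R_0)\le t^3\ell^{O(t\log\ell)}\,2^{3\ell/(4t)}=O_t(\alpha^{-1/t}).
\]

The list has at most $20/\alpha$ entries, and \eqref{eq:QtoSigma} converts these bounds into bounds for $\Sigma$. There are $O(m\alpha^{-5/4})$ calls, each taking time $m^{O(t)}$. This proves Theorem~\ref{thm:main}.\qed

\section{Polylogarithmic Error via the Polynomial Method}\label{sec:polylog}

The following proposition chooses a hypothesis from one data point. Its error depends only polylogarithmically on the length of the initial list.

\begin{proposition}[Decoding from one point]\label{prop:one}
There are an absolute constant $C_3$ and a randomized procedure with the following property. The input is $H_1,\dots,H_L\succ0$, a number $\rho\ge1$ and a point $x$. With $Z=\rho+\log_2(2L)$, the procedure outputs $H(x)\succ0$ in time $\poly(d)\,2^{Z^{O(1)}}$. Suppose that $\err(H_*,Q)\le\rho$ for some index $*$, and that $S$ satisfies (L.1) with degree $Z^{C_3}$ and $\eta=2^{-Z^{C_3}}$. Then, for $x$ uniform in $S$,
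\[
\pr\big[\err(H(x),\Sigma)\le Z^{O(1)}\big]\ge0.9 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Run $\textsc{Decode}$ with an even $t\in[\ell,2\ell]$ and $\gamma=\ell$. Then $J_{\max}\le2$ and $\alpha^{-1/t}\le2$. Proposition~\ref{prop:tree} gives $L\le2^{O(\ell^2)}$ matrices, one of which has error at most $\rho=\ell^{O(1)}$ for $Q$. Thus $Z=\ell^{O(1)}$. By Lemma~\ref{lem:stable}, all the stability assumptions hold with probability $0.999$.

Apply Proposition~\ref{prop:one} independently to $\lceil20/\alpha\rceil$ uniformly random points of $T$, and output the results. At least half of $S$ survives in $T$, so each trial succeeds with probability at least $0.4\alpha$. All trials fail with probability at most $e^{-8}$.
\end{proof}

We now prove Proposition~\ref{prop:one}. If a step below is undefined, the procedure outputs $I$. The constant $C_3$ is chosen last.

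\subsection{A Normalization That Does Not Depend on the Point}

\begin{lemma}\label{lem:path}
If $\sep(B_{i-1},B_i)\le R'$ for $i=1,\dots,h$, then $\sep(B_0,B_h)\le5hR'$.
\end{lemma}

\begin{proof}
Let $\varrho(B,B')=(\sum_i\ln^2\lambda_i(B^{-1}B'))^{1/2}$. This is a metric on positive definite forms \cite[Chapter 6]{Bha07}. By Cauchy interlacing, it does not increase when both forms are restricted to a subspace.

By \eqref{eq:sep}, each consecutive pair has $\varrho\le3R'$ on some subspace of codimension at most $9R'^2$. The intersection of these subspaces has codimension $a\le9hR'^2$, and on it $\varrho(B_0,B_h)\le3hR'$. Use interlacing again, setting aside the $a$ largest and $a$ smallest eigenvalues. Since $|\lambda-1|/(\lambda+1)\le\min\{1,|\ln\lambda|/2\}$, we get
\[
\sep(B_0,B_h)^2\le2a+(3hR')^2/4\le25h^2R'^2 .\qedhere
\]
\end{proof}

Join two indices by an edge if their matrices have separation at most $2R_0$. Following \cite{MPX13}, give each index $i$ an independent exponential variable $X_i$ of mean $200$. Define the \emph{center} of $j$ to be the index $i$ maximizing $X_i-\mathrm{hop}(i,j)$, where $\mathrm{hop}$ is graph distance. The procedure picks any $j$ with which $x$ is consistent, and lets $B$ be the matrix of its center.

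By memorylessness, with probability at least $e^{-1/100}\ge0.99$ the maximum for $j=*$ exceeds the runner-up by more than $2$. In that case $*$ and all its neighbors have the same center. Also with probability at least $0.99$, every $X_i$ is at most $h=\lceil200\ln(100L)\rceil$. The center of $*$ is then within $h$ hops of $*$, so its separation from $H_*$ is at most $R:=10hR_0=Z^{O(1)}$.

Fix values $X_i$ with both properties. By Lemma~\ref{lem:consistent}, with probability at least $0.99$ the point $x$ is consistent with $*$, and then the procedure uses the center of $*$. At a total cost of $0.03$ in probability, it therefore suffices to analyze the procedure with $B$ \emph{forced} to be this fixed matrix, and with $x$ uniform in $S$.

Choose coordinates with $B=I$, and discard all $j$ with $\sep(I,H_j)>R$. Let $W_j$ be the span of the eigenvectors of $H_j$ with eigenvalue above $2$. By \eqref{eq:sep}, $\dim W_j\le r:=\lceil9R^2\rceil$. Write $P=\proj{W_*}$ and $P^\perp=I-P$. From $P^\perp H_*P^\perp\preceq2I$, $\err(H_*,Q)\le\rho$ and \eqref{eq:sep}, we obtain
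\begin{equation}\label{eq:perp}
P^\perp QP^\perp\preceq4\rho I,\qquad \|P^\perp(\Sigma-I)P^\perp\|_\fr\le3R+6\rho .
\end{equation}
Let $\Lambda=(1+\rho)\max_j\|H_j\|_\op$, so that $\Sigma\preceq\Lambda I$. Write $P\Sigma P=\sum_{i\le r}u_iu_i^\top$ with orthogonal (possibly zero) vectors $u_i\in W_*$.

\begin{lemma}\label{lem:subspace}
One can compute from $x$ a subspace $W$ of dimension $Z^{O(1)}$ such that, with probability at least $0.96$, $\dist(u_i,W)\le Z^{O(1)}$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:one}, given Lemma~\ref{lem:subspace}]
Output $H=I+\Lambda\proj W$, and let $Y=H^{-1/2}\Sigma H^{-1/2}-I$. We have
\[
\Sigma\preceq2\sum_iu_iu_i^\top+8\rho I
\qquad\text{and}\qquad
\|H^{-1/2}u_i\|^2\le\dist(u_i,W)^2+1 .
\]
Hence $\|Y\|_\op\le Z^{O(1)}$. On $V=(W+W_*)^\perp$ the matrix $H$ acts as the identity, so \eqref{eq:perp} gives $\|\proj VY\proj V\|_\fr\le3R+6\rho$. The remainder $Y-\proj VY\proj V$ has rank at most $2(\dim W+r)$ and operator norm at most $2\|Y\|_\op$. Therefore $\|Y\|_\fr\le Z^{O(1)}$.
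\end{proof}

\subsection{Locating the Large Directions: Proof of Lemma~\ref{lem:subspace}}

\paragraph{Denoising.} Let $\hat y$ be a point of $\bigcup_jW_j$ nearest to $x$, say $\hat y\in W_{\hat\jmath}$. Let $y=Px$. Expanding $\|x-\hat y\|^2\le\|x-y\|^2$ gives
\[
\|\hat y-y\|\le2\,\|\proj{W_{\hat\jmath}+W_*}P^\perp x\| .
\]
For each fixed $j$, the polynomial $q_j=\|\proj{W_j+W_*}P^\perp x\|^2$ has $\E_D[q_j]\le8r\rho$ by \eqref{eq:perp}. It is a sum of squares of linear functions, so $\|q_j\|_D\le24r\rho$ by Fact~\ref{fact:poly}. That fact, (L.1) and a union bound over $j$ show that, with probability at least $0.99$,
\begin{equation}\label{eq:denoise}
\|\hat y-y\|\le\Delta:=C\sqrt{r\rho}\,\log(2L).
\end{equation}

\paragraph{Interpolation.} Let $k=\lceil C(r^2+\log(2L))\rceil\ge4$, with $C$ large enough that $2^k>L(k+1)^r$. The polynomials of degree at most $k$ on $\R^k$ form a space of dimension $\binom{2k}k\ge2^k$. Vanishing on a subspace of dimension at most $r$ imposes at most $\binom{k+r}r\le(k+1)^r$ linear conditions. So for every linear map $\Pi:\R^d\to\R^k$ we can compute a nonzero polynomial $f$ of degree at most $k$ that vanishes on every $\Pi W_j$. The rule for choosing $f$ does not use $x$.

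Let $\Pi$ have independent standard Gaussian entries. Draw $g\sim\cN(0,I_k)$, and draw $s$ uniformly from $[0,s_0]$. Put
\[
z=\Pi\hat y+sg,\qquad \psi=\frac{\nabla f(z)}{f(z)},\qquad
\theta=\frac1{4s_0\sqrt k},\qquad \nu=\frac{\Pi^\top\psi}{\max\{\|\psi\|,\theta\}} .
\]
Note that $f(z)\neq0$ almost surely. The procedure makes $n'$ independent draws $\nu_1,\dots,\nu_{n'}$, with fresh $\Pi,g,s$ each time. We choose $n'$ below, and then $s_0$.

\paragraph{The vectors $\nu_a$ are spread out.} We first show that, for every $x$ and $\Pi$,
\begin{equation}\label{eq:large}
\pr\big[\|\psi\|\ge\theta\big]\ge1/(6k^2).
\end{equation}
With probability at least $3/4$, we have $\|g\|\le2\sqrt k$ and the polynomial $p(s)=f(\Pi\hat y+sg)$ is nonzero. Let $M=\max_{[0,s_0]}|p'|$. Since $p(0)=0$, we have $|p|\le s_0M$ on $[0,s_0]$. Markov's polynomial inequality \cite{BE95} gives $|p''|\le2k^2M/s_0$ there. So $|p'|\ge M/2$ on a subinterval of length $s_0/(4k^2)$. On that subinterval,
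\[
2\sqrt k\,\|\psi\|\ge|p'/p|\ge1/(2s_0).
\]
This proves \eqref{eq:large}.

Let $k'=16k$, and fix a subspace $V$ of dimension $k'$. The standard singular value bounds for Gaussian matrices \cite{DS01} show that all $k$ singular values of $\Pi|_V$ are at least $\sqrt k\ge2$, except with probability $e^{-2k}$. Together with \eqref{eq:large}, this gives $\pr[\|\proj V\nu\|\ge2]\ge1/(12k^2)$.

To make this uniform in $V$, let $\mathcal X$ be the family of sums of $k'$ of the subspaces $W_j$. It has at most $L^{k'}$ members, each of dimension at most $k'r$. By the same singular value bounds, with probability at least $0.99$,
\[
\|\proj X\nu_a\|\le\Xi:=\sqrt k+\sqrt{k'r}+\sqrt{2\ln(100n'L^{k'})}
\qquad\text{for all $a$ and all }X\in\mathcal X .
\]
The projections onto $k'$-dimensional subspaces of $X$ have a $(1/\Xi)$-net in operator norm of size at most $(3\Xi)^{(k'r)^2}$. Choose $n'=Z^{O(1)}$ so that
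\[
L^{k'}(3\Xi)^{(k'r)^2}e^{-n'/(12k^2)}\le0.01 .
\]
This choice does not involve $s_0$. A union bound over the nets shows that, for every $x$, with probability at least $0.98$,
\begin{equation}\label{eq:spread}
\max_a\|\proj V\nu_a\|\ge1\quad\text{for every $V$ spanned by $k'$ independent vectors of }\textstyle\bigcup_jW_j .
\end{equation}

\paragraph{The vectors $\nu_a$ are almost orthogonal to the $u_i$.} For a parameter $\Gamma$, call $z'\in\R^k$ \emph{bad} if $|\ip{\Pi u_i}{\nabla f(z')}|>\Gamma|f(z')|$ for some $i$.

First consider $z'=\Pi y+sg$ with $\Pi,s,g$ fixed. If $x\sim D$, then $y$ is distributed as $P\mu+\sum_i\zeta_iu_i$ with independent standard Gaussians $\zeta_i$. Fix all of them except $\zeta_i$. Then $p(\zeta_i)=f(z')$ is a univariate polynomial of degree at most $k$, and the $i$-th condition reads $|p'|>\Gamma|p|$. This never holds if $p\equiv0$. Otherwise it forces $\zeta_i$ to lie within $k/\Gamma$ of one of the complex roots of $p$, which has probability at most $k^2/\Gamma$. The $i$-th condition is a polynomial inequality of degree at most $2k$ in $x$. So by (L.1), for $x$ uniform in $S$,
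\[
\pr[z'\text{ is bad}]\le r(2k^2/\Gamma+\eta).
\]

Next we compare $z$ with $z'$. Given $x$, $\Pi$ and $s$, their laws have total variation distance at most
\[
\min\{1,\|\Pi(\hat y-y)\|/s\}\le(\|\Pi(\hat y-y)\|/s)^{1/2}.
\]
If \eqref{eq:denoise} holds, the average of this bound over $\Pi$ and $s$ is at most $2(\sqrt k\Delta/s_0)^{1/2}$.

Choose $\Gamma$ and $s_0$, both $Z^{O(1)}$, and then $C_3$, so that
\[
n'\Big(r(2k^2/\Gamma+\eta)+2(\sqrt k\Delta/s_0)^{1/2}\Big)\le0.01 .
\]
With probability at least $0.98$, \eqref{eq:denoise} holds and none of the $n'$ points $z$ is bad. In that case
\begin{equation}\label{eq:valid}
|\ip{u_i}{\nu_a}|\le\Gamma':=\Gamma/\theta=Z^{O(1)}\qquad\text{for all }i,a .
\end{equation}

\paragraph{Extracting the subspace.} Assume \eqref{eq:spread} and \eqref{eq:valid}, which hold together with probability at least $0.96$. Define the ellipsoids
\[
\mathcal E_j=\Big\{u\in W_j:\ \frac{\|u\|^2}\Lambda+\frac1{n'\Gamma'^2}\sum_a\ip u{\nu_a}^2\le2\Big\}.
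\]
Every $u_i$ lies in $\mathcal E_*$. Let $\mathcal U$ be the set of principal semi-axes of all the $\mathcal E_j$, so that $|\mathcal U|\le Lr$. If $\mathcal U$ spans fewer than $k'$ dimensions, let $W$ be its span, and we are done.

Otherwise, find $v_1,\dots,v_{k'}\in\mathcal U$ spanning a parallelepiped of maximum volume, by exhaustive search. Let $V$ be their span, and let $\delta_l$ be the distance from $v_l$ to the span of the others. The dual basis $v_l^*$ of $V$ satisfies $\|v_l^*\|=1/\delta_l$, and $\proj V\nu_a=\sum_l\ip{v_l}{\nu_a}v_l^*$. Since $|\ip{v_l}{\nu_a}|\le\sqrt{2n'}\,\Gamma'$, \eqref{eq:spread} implies that some $l$ has
\[
\delta_l\le k'\sqrt{2n'}\,\Gamma' .
\]
Take $l$ minimizing $\delta_l$, and let $W$ be the span of the other $k'-1$ vectors. By maximality of the volume, every vector of $\mathcal U$ is within $\delta_l$ of $W$. Each $u_i$ is a combination of at most $r$ semi-axes with coefficients in $[-1,1]$. Hence $\dist(u_i,W)\le r\delta_l=Z^{O(1)}$.

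All the steps take time $\poly(d)\,2^{Z^{O(1)}}$.\qed

\section{Lower Bounds: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The hard instances are $\cN(0,\Sigma_v)$, where $\Sigma_v=I+\lambda vv^\top$ and $v$ is a uniformly random unit vector.

\begin{lemma}\label{lem:few}
If $\lambda\ge20$ and $d\ge\lambda^2$, then every $H\succ0$ satisfies $\pr_v[\err(H,\Sigma_v)\le\lambda/10]\le e^{-\Omega(d)}$.
\end{lemma}

\begin{proof}
Suppose that the event holds for some $v$. Then $H^{-1/2}\Sigma_vH^{-1/2}$ has at most $\lambda^2/25$ eigenvalues below $1/2$. It is a rank-one perturbation of $H^{-1}$, so $H^{-1}$ has at most $\lambda^2/25+1\le d/10$ such eigenvalues. With probability $1-e^{-\Omega(d)}$, a random $v$ has at most half of its squared norm in their span. For such $v$ we have $v^\top H^{-1}v\ge1/4$, and so $\err(H,\Sigma_v)\ge\lambda/4-1>\lambda/10$.
\end{proof}

By a union bound, a list of the permitted size that is independent of $v$ has error above $\lambda/10$ with probability at least $0.99$. It remains to hide $v$. Let $z$ satisfy $\pr_{\cN(0,1)}[|x|>z]=\eps/2$. Let $G_v$ be $\cN(0,\Sigma_v)$ conditioned on the slab $|\ip vx|\le z\sqrt{1+\lambda}$.

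\paragraph{Part (a).} Take $1+\lambda=\ln(1/\alpha)/z^2$. The density of $G_v$ relative to $\cN(0,I)$ is at most $2\alpha^{-1/2}\le1/(2\alpha)$. So $\cN(0,I)=2\alpha G_v+(1-2\alpha)E_v$ for some distribution $E_v$.

Let $n=\lceil\alpha m\rceil$. The adversary draws $n_1\sim\mathrm{Bin}(m,2\alpha)$. With probability at least $0.99$, we have $n_1\ge n$ and at most $\eps n$ inliers lie outside the slab. The adversary then keeps the inliers inside the slab, extends them to $n_1$ independent samples from $G_v$, adds $m-n_1$ samples from $E_v$, and shuffles. The input is within total variation distance $0.01$ of $\cN(0,I)^{\otimes m}$, which does not depend on $v$. This proves (a).

\paragraph{Part (b).} Take $1+\lambda=(c_1/\alpha)^{1/t}/z^2$, where $c_1>0$ is small in terms of $t$ and $\alpha\le c_1$. Let $G$ be the law of $\ip vx$ under $G_v$, and let $\varphi$ be the standard normal density. The numbers
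\[
e_j=\alpha\big(\E_\varphi[x^j]-\E_G[x^j]\big),\qquad 0\le j\le2t+1,
\]
vanish for odd $j$ and are $O_t(c_1)$ for even $j$. There is a unique polynomial $p$ of degree at most $2t+1$ with $\int_{-1}^1p(x)x^j\,dx=e_j$ for all these $j$. It satisfies $|p|\le O_t(c_1)\le\varphi(1)/2$ on $[-1,1]$. Hence
\[
A=\alpha G+\big((1-\alpha)\varphi+p\,\mathbf 1_{[-1,1]}\big)
\]
is a probability density, and the term in parentheses is nonnegative. The first $2t+1$ moments of $A$ match those of $\varphi$. The quantity $\chi=\int A^2/\varphi-1$ is finite and independent of $d$.

Let $P_v$ be distributed as $A$ along $v$ and as an independent standard Gaussian on $v^\perp$. This is a valid instance for $\Sigma_v$. Let $L_v$ be its density relative to $\cN(0,I)$. Expanding in Hermite polynomials gives \cite[Lemma 3.4]{DKS17}
\[
\big|\E_{\cN(0,I)}[(L_v-1)(L_{v'}-1)]\big|\le\chi\,|\ip v{v'}|^{2t+2}.
\]
Put $\tau=d^{-(t+1-\zeta)/2}$, $a=\zeta/(4t+4)$ and $\theta=d^{a-1/2}$. For a query $q$, let $\mathcal V$ be the set of $v$ with $\E_{P_v}[q]-\E_{\cN(0,I)}[q]>\tau$, and suppose that it has measure $\pi>0$. Average over $\mathcal V$ and apply Cauchy--Schwarz and the spherical cap bound to get
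\[
\tau^2\le\chi\,\E_{v,v'\in\mathcal V}|\ip v{v'}|^{2t+2}\le\chi\big(\theta^{2t+2}+2e^{-d\theta^2/2}/\pi\big).
\]
For large $d$ we have $\chi\theta^{2t+2}\le\tau^2/2$, so $\pi\le4\chi\tau^{-2}e^{-d^{2a}/2}$. The same bound holds for $-q$.

Fix the randomness of the algorithm and answer every query by its mean under $\cN(0,I)$. If $c\le a$, all $2^{d^c}$ answers are valid for all but an $o(1)$ fraction of $v$. The output does not depend on $v$, so Lemma~\ref{lem:few} proves (b).\qed

\end{document}
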